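\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{thm*}{\sc Theorem}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{pro}[thm]{\sc Proposition}
\newtheorem{cor}[thm]{\sc Corollary}
\theoremstyle{remark}
\newtheorem{definition}[thm]{\sc Definition}
\newtheorem{exa}[thm]{\it Example}
\newtheorem*{exa*}{\it Example}

\def\AA{{\mathbb A}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\RR{{\mathbb R}}
\def\Jj{{\mathcal J}}
\def\Oo{{\mathcal O}}
\def\Pp{{\mathcal P}}
\def\aaa{{\mathfrak a}}
\def\bbb{{\mathfrak b}}
\def\ccc{{\mathfrak c}}
\def\iii{{\mathfrak i}}
\def\mmm{{\mathfrak m}}
\def\kk{{\boldsymbol{k}}}
\def\ww{{\boldsymbol{w}}}
\def\one{{\mathbf 1}}
\def\lct{\operatorname{lct}}
\def\mld{\operatorname{mld}}
\def\ord{\operatorname{ord}}
\def\Newt{\operatorname{Newt}}
\def\Spec{\operatorname{Spec}}
\let\epsilon=\varepsilon

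\title{\sc Log-canonical thresholds, term ideals and weighted blow-ups in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a smooth complex variety of dimension $n\geq2$, the log-canonical threshold of any ideal can be read off a Newton polyhedron after fewer than $n\log_2n-1$ weighted blow-ups. Minimal log discrepancies are likewise computed by $O(n\log n)$ weighted blow-ups, which is a weak form of a conjecture of Ishii. The number of blow-ups needed can be of order $\sqrt n$. The proof uses the Puiseux expansion of a divisor computing the threshold and shows that the product of its characteristic indices is at most $n!$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex variety of dimension $n\geq2$ and let $\aaa$ be a non-zero ideal vanishing at a closed point $P$. Each system of local parameters $\Pp$ at $P$ determines a term ideal $\aaa_\Pp\supset\aaa$. Its log-canonical threshold is given by its Newton polyhedron \cite{Ho} and is an upper bound for $\lct(\aaa;P)$. Aprodu and Naie \cite{AN} proved that this bound is attained for a suitable $\Pp$ when $n=2$ and $\aaa$ defines a curve with an isolated singularity. See also \cite{Va} and \cite[6.40]{KSC}, and \cite{CV,Pa} for ideals and non-reduced curves. In other words, one weighted blow-up produces a divisor that computes the threshold. Kawakita \cite{Ka} proved the same for minimal log discrepancies on smooth surfaces.

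For $n=3$ one weighted blow-up is not enough. Ishii \cite[Conjecture 1.4]{Is} conjectured that $n-1$ always suffice, and proved this for $n=3$ under a generality assumption on the ideal. For $n\geq4$ we know of no earlier bound depending only on $n$. The purpose of this paper is to give one, for arbitrary ideals. The statement requires two definitions.

\begin{definition}[cf.\ {\cite[Definition 3.1]{Is}}]
A {\it tower} of length $l$ over $(X,P)$ is a sequence of regular local rings $R_0\subset\cdots\subset R_l$ of the following kind. The ring $R_0$ is the strict henselization of $\Oo_{X,Q}$, for a point $Q$ whose closure contains $P$. The ring $R_{i+1}$ is the strictly henselian local ring at a point of the exceptional divisor of a weighted blow-up of $\Spec R_i$, taken with respect to a regular system of parameters and positive coprime weights. The {\it depth} of a prime divisor $E$ over $X$ is the least length of a tower for which $R_l$ is the strict henselization of the valuation ring of $E$.
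\end{definition}

As in \cite{Is}, the residue field is thus made algebraically closed before each blow-up. Ishii also completes the rings. This changes nothing, because a weighted blow-up depends only on a finite jet of the parameters.

\begin{definition}
An {\it admissible system of level $l$} is a tower of length $l$ together with a regular system of parameters $\Pp=(z_1,\ldots,z_c)$ of $R_l$ such that the Jacobian of $R_0\to R_l$ is a unit times a monomial $z^\kk$. The {\it term ideal} $\aaa_\Pp$ is the smallest ideal generated by monomials in $\Pp$ that contains $\aaa R_l$. With $\one=(1,\ldots,1)$, we put
\[
  \lct_\Pp(\aaa)=\sup\,\{\xi>0\mid \one+\kk\in\xi\cdot\Newt(\aaa_\Pp)\}.
\]
At level $0$ this is the log-canonical threshold of the term ideal.
\end{definition}

\begin{thm*}[\ref{th:result}]
Let $X$ be a smooth complex variety of dimension $n\geq2$ and $P\in X$ a closed point.
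\begin{enumerate}
\item For any non-zero ideal $\aaa$ vanishing at $P$,
\[
  \lct(\aaa;P)=\min\,\{\lct_\Pp(\aaa)\mid
  \text{$\Pp$ admissible of level $<n-2+\log_2n!$}\},
\]
and every divisor computing $\lct(\aaa;P)$ has depth at most $n-1+\log_2n!$.
\item For any $\RR$-ideal $\aaa$, some divisor of depth less than $3n+\log_2(n+1)!$ computes $\mld(P;X,\aaa)$. If $(X,\aaa)$ is log-canonical, then every prime divisor $E$ whose center contains $P$ has depth less than $3n+\log_2\big(n!\,(1+a(E;\aaa))\big)$.
\item If $n=N(N+1)/2$, there is an isolated hypersurface singularity in $\CC^n$ whose log-canonical threshold is computed by a unique divisor, and this divisor has depth at least $N>\sqrt{2n}-1$.
\end{enumerate}
\end{thm*}

We have $n-1+\log_2n!\leq n\log_2n$. For $n=2$ only level $0$ occurs in (1), so the threshold is that of a term ideal, as in \cite{AN}. By (3), no bound independent of $n$ exists. The theorem falls short of Ishii's bound $n-1$ by a logarithmic factor; we neither prove nor disprove that bound.

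The proof is completed in \S\ref{s:last}. In \S\ref{s:puiseux} the depth of a divisor is bounded by $n-1$ plus the number of its characteristic exponents. In \S\ref{s:char} these exponents are controlled by estimating the multiplicity of the valuation ideals from both sides.

Several ideas come from elsewhere. Describing a valuation one variable at a time goes back to MacLane \cite{ML}. Lemma \ref{l:projection} is a relative form of an argument of Ein, Lazarsfeld and Smith \cite{ELS}; it uses Viehweg's fibre product trick \cite{Vi} and was suggested by Berndtsson's theorem on relative Bergman kernels \cite{Be}. Ratios of consecutive mixed multiplicities were related to thresholds by Demailly and Pham \cite{DP}; see \cite{Ba} for the case of valuation ideals.

\section{Preliminaries and notation}
\label{s:prelim}

Varieties are defined over an algebraically closed field $K$ of characteristic zero.

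\subsection{Log discrepancies}

A divisorial valuation $u=b\cdot\ord_D$ over a smooth variety $X$, with $D$ a prime divisor on a birational model $Y$, has log discrepancy $A(u)=A_X(u)=b\,(1+\ord_DK_{Y|X})$. The threshold $\lct(\aaa;P)$ is the minimum of $A(u)/u(\aaa)$ over those $u$ whose center contains $P$.

An $\RR$-ideal is a formal product $\aaa=\prod\aaa_i^{r_i}$ of non-zero ideals with real exponents $r_i>0$. We put $a(E;\aaa)=A(\ord_E)-\sum r_i\ord_E\aaa_i$. The infimum of these numbers over the divisors centered at $P$ is $\mld(P;X,\aaa)$, and it is at most $n$. When it equals $-\infty$, a divisor centered at $P$ is said to compute it if $a(E;\aaa)<0$.

We shall use the Hurwitz formula in the following form. Let $Y\to B$ be a dominant morphism of smooth varieties and let $d=\dim B$. Let $D\subset Y$ be a prime divisor such that the restriction $u$ of $\ord_D$ to $K(B)$ is non-trivial. Then $u$ is divisorial. If $\varpi$ is a uniformizer of $u$ and $z_2,\ldots,z_d$ lift a transcendence basis of its residue field, then $d\varpi/\varpi,dz_2,\ldots,dz_d$ extend to a basis of $\Omega^1_Y(\log D)$ at the generic point of $D$. Hence, for a local volume form $\omega$ on $B$,
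\begin{equation}\label{eq:hurwitz}
  A_B(u)=\text{the order along $D$ of $\omega$ as a section of }\Omega^d_Y(\log D).
\end{equation}

\subsection{Multiplier ideals}

A function $h$ belongs to $\Jj(\xi\cdot\aaa)$ if and only if $u(h)+A(u)>\xi\,u(\aaa)$ for every divisorial valuation $u$ with a center on $X$. For a dominant morphism $Y\to X$ of smooth varieties, the restriction theorem \cite[Example 9.5.8]{La} gives
\begin{equation}\label{eq:restriction}
  \Jj(Y,\xi\cdot\aaa\Oo_Y)\subset\Jj(X,\xi\cdot\aaa)\,\Oo_Y.
\end{equation}

\subsection{Term ideals}

Let $\Pp$ be an admissible system. A vector $\ww$ of positive integers defines a monomial valuation $u_\ww$ of $R_l$. By (\ref{eq:hurwitz}), its restriction to the function field of $X$ has log discrepancy $\langle\ww,\one+\kk\rangle$. Since $u_\ww(\aaa)=u_\ww(\aaa_\Pp)$,
\begin{equation}\label{eq:term}
  \lct_\Pp(\aaa)=\inf_\ww\frac{\langle\ww,\one+\kk\rangle}{u_\ww(\aaa)}
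  \geq\lct(\aaa;P).
\end{equation}
Equality holds as soon as some $u_\ww$ computes the threshold.

\begin{exa}[see {\cite[6.45]{KSC}}]\label{e:quadric}
The threshold of $f=(x_1^2+x_2^2+x_3^2)^2+x_1^5+x_2^5+x_3^5$ at the origin is $7/10$. No divisor of depth one computes it.
\end{exa}

\subsection{Small divisors}\label{ss:small}

Let $E$ be a prime divisor over $X$, let $v=\ord_E$, and let $Q$ be the generic point of its center. Choose functions that induce a transcendence basis of the residue field of $Q$, and take for $K$ the algebraic closure of the field they generate. Then $Q$ becomes a closed point of a smooth $K$-variety, and $R_0$ is unchanged. Local parameters identify $R_0$ with the strictly henselian local ring at the origin of an affine space.

Until \S\ref{s:last} we therefore assume that $E$ is centered at the origin of $X=\AA^n_K$, with $n\geq2$. We write $\mmm$ for the ideal of the origin and
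\[
  \bbb_m=\{h\in K[x_1,\ldots,x_n]\mid v(h)\geq m\}.
\]

\begin{definition}
Let $\eta>0$ be rational. The divisor $E$ is {\it $\eta$-small} if there are an ideal $\ccc$ containing a power of $\mmm$ and a rational number $\xi>0$ such that $\Jj(\xi\cdot\ccc)=\Oo_X$ and $A(v)-\xi\,v(\ccc)<\eta$.
\end{definition}

If $a(E;\aaa)<\eta$ for an $\RR$-ideal $\aaa$ that is log-canonical at $Q$, then $E$ is $\eta$-small. Indeed, after lowering the exponents slightly, $\aaa$ becomes a rational power of a single ideal $\aaa'$ and has trivial multiplier ideal. We may then take $\ccc=\bbb_{v(\aaa')}$, which contains $\aaa'$ in $R_0$.

\section{Puiseux expansions and weighted blow-ups}
\label{s:puiseux}

Let $O$ be the completed strict henselization of the valuation ring of $v$. Its residue field is algebraically closed, of transcendence degree $n-1$ over $K$.

\begin{lem}\label{l:expansion}
For any linear coordinates $x_1,\ldots,x_n$ there are a uniformizer $s$ of $O$, subfields $K=K_1\subset\cdots\subset K_n\subset O$ and positive integers $\rho_1,\ldots,\rho_n$ such that
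\begin{equation}\label{eq:expansion}
  x_1=s^{\rho_1},\qquad x_d=p_d(s)+\tau_ds^{\rho_d}\quad(2\leq d\leq n).
\end{equation}
Here $p_d\in K_{d-1}[s]$ has degree $<\rho_d$, the element $\tau_d$ is transcendental over $K_{d-1}$, and $K_d$ is an algebraic closure of $K_{d-1}(\tau_d)$. The restriction of $v$ to $K(x_1,\ldots,x_d)$ has log discrepancy $\rho_1+\cdots+\rho_d$.
\end{lem}

\proof
Units of $O$ have roots of all orders, which gives $s$. Suppose that $K_{d-1}$ has been constructed. Then $x_d\notin K_{d-1}[[s]]$, for otherwise $K(X)$ would lie in $K_{d-1}((s))(x_{d+1},\ldots,x_n)$, whose residue field has transcendence degree at most $n-2$ over $K$. Let $\rho_d$ be maximal with $x_d\in K_{d-1}[s]+s^{\rho_d}O$. This defines $p_d$ and $\tau_d$. The residue of $\tau_d$ is not in $K_{d-1}$, so it is transcendental. By Hensel's lemma, $O$ contains an algebraic closure of $K_{d-1}(\tau_d)$. Finally,
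\begin{equation}\label{eq:volume}
  dx_1\wedge\cdots\wedge dx_d
  =\rho_1s^{\rho_1+\cdots+\rho_d}\,\frac{ds}{s}\wedge d\tau_2\wedge\cdots\wedge d\tau_d.
\end{equation}
The finitely many coefficients involved are functions on a smooth variety $U$, and (\ref{eq:hurwitz}) applies to the divisor $s=0$ of $U\times\AA^1$.
\qed

\medskip

We call the coordinates {\it general} if $\rho_1=v(\mmm)$ and the following holds for $2\leq d\leq j\leq n$: the terms of $x_j\in K_n[s]$ of degree $<\rho_d$ have coefficients in $K_{d-1}$, and their exponents all occur in $p_d$. In this case $\rho_1\leq\cdots\leq\rho_n$.

General coordinates exist. Start with an $x_1$ of minimal value. Once $x_1,\ldots,x_{d-1}$ are fixed, let $\rho$ be maximal with $x_d,\ldots,x_n\in K_{d-1}[s]+s^\rho O$, and replace $x_d$ by a general $K$-linear combination of $x_d,\ldots,x_n$. Then $\rho_d=\rho$ and no exponent below $\rho$ cancels. From now on we fix general coordinates and put
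\[
  A_d=\rho_1+\cdots+\rho_d.
\]
For a surjective linear map $\pi:\AA^n\to\AA^d$ we denote by $\pi u$ the restriction of a valuation $u$ to $K(\AA^d)$.

\begin{lem}\label{l:minimal}
For every such $\pi$ we have $A(\pi v)\geq A_d$.
\end{lem}

\proof
Write the differential of a linear form in the basis $ds/s,d\tau_2,\ldots,d\tau_n$. By generality, its $j$th coefficient has order at least $\rho_j$. So the coefficients of an exterior product of $d$ such differentials have order at least $A_d$. Now apply (\ref{eq:hurwitz}).
\qed

\begin{definition}
For an integer $\lambda\geq0$ let $g(\lambda)$ be the greatest common divisor of $\rho_1$ and of all exponents $\leq\lambda$ occurring in (\ref{eq:expansion}). A positive integer $\lambda\notin\{\rho_1,\ldots,\rho_n\}$ is a {\it characteristic exponent} if $g(\lambda)<g(\lambda-1)$. Its {\it index} is $g(\lambda-1)/g(\lambda)$. We denote by $\chi$ the number of characteristic exponents and by $\delta$ the product of their indices. The set $\Lambda$ consists of the characteristic exponents and of $\rho_2,\ldots,\rho_n$.
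\end{definition}

Clearly $2^\chi\leq\delta\leq\rho_1$, and $g(\lambda)$ divides $\lambda$ for $\lambda\in\Lambda$. Moreover $g(\rho_n)=1$, since $v$ takes the value $1$ on $K(X)$.

\begin{thm}\label{th:tower}
The divisor $E$ is obtained by a tower of length $|\Lambda|\leq n-1+\chi$, and $v$ is monomial in an admissible system of level $|\Lambda|-1$.
\end{thm}

\proof
Let $\lambda\in\Lambda\cup\{0\}$. Let $d$ be the number of indices $j$ with $\rho_j\leq\lambda$, with the convention $d=1$ if $\lambda=0$. Denoting truncations in $s$ by superscripts, put
\[
  g=g(\lambda),\qquad t=s^g,\qquad y_j=(x_j-x_j^{\leq\lambda})/s^\lambda\quad(j>d).
\]
The elements $t$ and $y_j$ have positive value, and a count of transcendence degrees shows that they are algebraically independent over $K_d$. Let $R(\lambda)\subset O$ be the strict henselization of $K_d[t,y_{d+1},\ldots,y_n]$ at the origin. Then $R(0)=R_0$, and $R(\rho_n)$ is a discrete valuation ring. By (\ref{eq:volume}), the Jacobian of $R_0\to R(\lambda)$ is a unit times a power of $t$.

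Let $\lambda'$ be the next element of $\Lambda$, and let $d'$, $g'$, $y'_j$ be the corresponding data. We show that one weighted blow-up leads from $R(\lambda)$ to $R(\lambda')$. Put $w=\lambda'-\lambda$, so that $g'=\gcd(g,w)$. The exponents strictly between $\lambda$ and $\lambda'$ are multiples of $g$, and their coefficients lie in $K_d$ because $\lambda'\leq\rho_{d+1}$. Hence $t$ and the elements
\[
  z_j=(x_j-x_j^{<\lambda'})/s^\lambda=s^wq_j,\qquad q_j\in O\quad(j>d),
\]
form a regular system of parameters of $R(\lambda)$. By generality, $q=q_{d+1}$ is a unit.

Blow up with the weights $(g,w,\ldots,w)/g'$, and choose integers $a,b$ with $ag+bw=g'$. The blow-up has a smooth toric open subset with coordinates
\[
  t^az_{d+1}^b=s^{g'}q^b,\qquad
  \big(z_{d+1}^{g/g'}/t^{w/g'}\big)^{\pm1}=q^{\pm g/g'},\qquad
  z_j/z_{d+1}=q_j/q\quad(j>d+1).
\]
These lie in $O$, so the center of $v$ is in this open subset. Adjoining $q$ is an \'etale extension and gives $K_d[s^{g'},q^{\pm1},q_{d+2},\ldots,q_n]$. Now $q_j=\tau_j$ for $d<j\leq d'$, and $q_j-y'_j\in K_{d'}$ for $j>d'$. So the strictly henselian local ring at the center of $v$ is $R(\lambda')$.

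In the last step every $q_j$ equals $\tau_j$. Hence $v$ is monomial in $(t,z_{d+1},\ldots,z_n)$.
\qed

\begin{exa*}[\ref{e:quadric} continued]
The threshold is computed by the divisor with expansion $x_1=s^2$, $x_2=\tau_2s^2$, $x_3=\alpha s^2+\tau_3s^3$, where $\alpha^2=-1-\tau_2^2$. Here $\Lambda=\{2,3\}$. In the system $t=x_1$, $z=x_3/x_1-\alpha$ of level one, the term ideal is $(t^4z^2,t^5)$ and the Jacobian is $t^2$. This gives $\lct_\Pp(f)=7/10$.
\end{exa*}

\section{Characteristic exponents and log-canonical threshold}
\label{s:char}

For an arbitrary divisor, $\chi$ can be as large as we please, even when $n=2$. We now bound it for small divisors.

\begin{pro}\label{p:main}
Let $E$ be $\eta$-small and let $T>1$ be rational. Put $\epsilon_d=T^{n+1-d}\eta$ and suppose that $\epsilon_1\leq\rho_1$. Let $\delta'$ be the product of the indices of those characteristic exponents that lie in one of the intervals $(\rho_{d-1},\rho_d-\epsilon_d]$, $2\leq d\leq n$. Then for all large $m$,
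\[
  \Big(1-\frac1T\Big)^n\delta'\;\leq\;(n-1)!\,(A_n-\eta)\,\frac{\ord_0\bbb_m}{m}\;\leq\; n!.
\]
\end{pro}

\begin{cor}\label{c:chi}
{\rm(a)} If $E$ computes the threshold of an ideal $\aaa\subset R_0$, then
\[
  \delta\leq(n-1)!\,\lct(\aaa)\ord_0\aaa\leq n!.
\]
{\rm(b)} If $E$ is $\eta$-small and $\eta\geq1$, then $\chi<2n+1+\log_2(n!\,\eta)$.
\end{cor}

\proof
(a) The divisor is $\eta$-small for every $\eta$. Fix $T$, and take $\eta$ so small that $\epsilon_1<1$. Then $\delta'=\delta$. For $m=j\,v(\aaa)$ we have $\aaa^j\subset\bbb_mR_0$, hence $A_n\ord_0(\bbb_m)/m\leq\lct(\aaa)\ord_0\aaa$. Letting $T\to\infty$ gives the first inequality. The second holds because $A(\ord_0)=n$.

(b) Take $T=2$. If $\rho_1<2^n\eta$, the claim follows from $2^\chi\leq\rho_1$. Otherwise at most $n+\log_2n!$ characteristic exponents are counted in $\delta'$. Suppose that some are not counted, and let $\lambda$ be the smallest of them. Then $\rho_d-\epsilon_d<\lambda<\rho_d$ for some $d\geq2$. Let $\lambda'$ be the next element of $\Lambda$. Then $g(\lambda')$ divides $\lambda'-\lambda$, which is less than $\epsilon_d\leq2^{n-1}\eta$. So fewer than $n-1+\log_2\eta$ characteristic exponents exceed $\lambda'$. Adding two for $\lambda$ and $\lambda'$ gives the bound.
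\qed

\medskip

The proposition rests on three lemmas. In all of them $E$ is $\eta$-small and $\eta<\rho_1$.

\begin{lem}\label{l:projection}
The following holds for all large $m$. Let $\pi:X\to B=\AA^d$ be a surjective linear map, $1\leq d\leq n$. Let $u$ be a valuation that is non-negative on $K[X]$ and such that $\pi u$ is divisorial. Then
\[
  u(\bbb_m)\leq m\,\frac{A(\pi u)}{A(\pi v)-\eta}.
\]
\end{lem}

\proof
Let $\ccc$ and $\xi$ be as in the definition of smallness. Put
\[
  a=A_n-\xi\,v(\ccc)<\eta,\qquad A'=A(\pi v),\qquad q=\lfloor m/(A'-\eta)\rfloor.
\]
Let $X^q$ be the $q$-fold fibre product of $X$ over $B$, and let $\ccc^{(q)}$ be the product of the $q$ pull-backs of $\ccc$. Let $\iii\subset K[X]$ be the restriction of $\Jj(X^q,\xi\cdot\ccc^{(q)})$ to the diagonal.

\smallskip
{\it Claim 1. $\iii\subset\bbb_m$ for large $m$.}

Apply Lemma \ref{l:expansion} to coordinates, not necessarily general, whose first $d$ members define $\pi$. For the resulting fields, let $S$ be the $q$-fold tensor power of $K_n$ over $K_d$. It is a domain because $K_d$ is algebraically closed. The $q$ copies of (\ref{eq:expansion}) define a homomorphism $K[X^q]\to S[s]$. The computation (\ref{eq:volume}) shows that it is injective, and that $\ord_s$ induces a divisorial valuation $\tilde v$ of log discrepancy $A'+q(A_n-A')$. Also $\tilde v(\ccc^{(q)})=q\,v(\ccc)$.

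Restriction to the diagonal corresponds to the multiplication map $S\to K_n$, which cannot lower the order in $s$. So for $h\in\Jj(X^q,\xi\cdot\ccc^{(q)})$,
\[
  v(h|_X)\geq\tilde v(h)>q\,\xi\,v(\ccc)-A'-q(A_n-A')=q(A'-a)-A'.
\]
Since $a<\eta$, the right hand side exceeds $m$ for large $m$. How large does not depend on $\pi$, because $A'$ is a positive integer not exceeding $A_n$.

\smallskip
Write $\pi u$ as a multiple of $\ord_D$, where $D=(\varpi)$ is a prime divisor on a smooth affine variety $B'$ mapping birationally to $B$. Let $V$ be the local ring of $D$ and let $\alpha=A(\ord_D)$.

\smallskip
{\it Claim 2. $\varpi^{q\alpha}\in\iii\cdot(K[X]\otimes_{K[B]}V)$.}

Let $Y=X^q\times_BB'$. By (\ref{eq:restriction}) it suffices to show that
\begin{equation}\label{eq:klt}
  q\alpha\,w(\varpi)+A_Y(w)>\xi\,w(\ccc^{(q)})
\end{equation}
for every divisorial valuation $w$ that has a center on $Y$ and is non-negative on $V$. If $w(\varpi)=0$, then $w$ is trivial on $K(B)$. In that case the right hand side is $0$, as $\ccc$ contains a non-zero function from $B$.

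Otherwise, let $w_i$ be the restriction of $w$ to the $i$th factor $X$, and let $dy^{(i)}$ be the volume form in the fibre coordinates of that factor. Put $\theta=(d\varpi/\varpi)\wedge dz_2\wedge\cdots\wedge dz_d$, with $z_2,\ldots,z_d\in V$ as in \S\ref{s:prelim}. The factors of $\theta$ are part of a logarithmic basis at $w_i$. Hence
\[
  \theta\wedge dy^{(i)}=f_i\,\theta\wedge\omega_i,
\]
where $\omega_i$ is a logarithmic form at $w_i$ and $A_X(w_i)=\alpha\,w(\varpi)+w(f_i)$. The volume form of $Y$ is then a unit times $\varpi f_1\cdots f_q\,\theta\wedge\omega_1\wedge\cdots\wedge\omega_q$. Logarithmic forms pull back to logarithmic forms, so $A_Y(w)\geq\sum_iw(f_i)$. The left hand side of (\ref{eq:klt}) is therefore at least $\sum_iA_X(w_i)$. This exceeds $\xi\sum_iw_i(\ccc)$, because $\Jj(\xi\cdot\ccc)$ is trivial.

\smallskip
The valuation $u$ is non-negative on $K[X]\otimes_{K[B]}V$. The two claims give $u(\bbb_m)\leq u(\iii)\leq q\alpha\,u(\varpi)=q\,A(\pi u)$.
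\qed

\medskip

We fix such an $m$ and write $\bbb=\bbb_m$. Its Samuel multiplicity is denoted by $e(\bbb)$.

\begin{lem}\label{l:upper}
We have $\ord_0\bbb\leq nm/(A_n-\eta)$ and
\[
  e(\bbb)\leq\ord_0\bbb\cdot\prod_{d=1}^{n-1}\frac{d\,m}{A_d-\eta}.
\]
\end{lem}

\proof
On a log resolution of $\bbb\mmm$, let $L$ and $H$ be the globally generated line bundles defined by $\bbb$ and $\mmm$. Let $e_c$ be the mixed multiplicity of $c$ copies of $\bbb$ and $n-c$ copies of $\mmm$. Thus $e_0=1$, $e_1=\ord_0\bbb$ and $e_n=e(\bbb)$. For $1\leq d\leq n$ and $c=n-d$,
\[
  e_c=\sum_D\ord_D(\mmm)\,(D\cdot L^cH^{d-1}),\qquad
  e_{c+1}=\sum_D\ord_D(\bbb)\,(D\cdot L^cH^{d-1}),
\]
where $D$ runs over the prime divisors lying over the origin. The intersection numbers are non-negative.

If $D\cdot L^cH^{d-1}\neq0$, the image of $D$ in $\PP^{n-1}$ has dimension at least $d-1$. It then dominates $\PP^{d-1}$ under a general linear map $\pi:\AA^n\to\AA^d$. This means that $\pi\ord_D$ is $\ord_D(\mmm)$ times the order at the origin of $\AA^d$, so $A(\pi\ord_D)=d\ord_D(\mmm)$. Lemmas \ref{l:projection} and \ref{l:minimal} give $\ord_D(\bbb)\leq\ord_D(\mmm)\,dm/(A_d-\eta)$. Hence $e_{c+1}\leq e_c\,dm/(A_d-\eta)$, and both assertions follow.
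\qed

\medskip

For the estimate from below, consider the affine spaces
\[
  X_d=\Spec K_d[s,x_{d+1},\ldots,x_n],\qquad 1\leq d\leq n.
\]
They map to $X$ by (\ref{eq:expansion}), and the pull-back of $\bbb$ vanishes exactly at the origin. Let $W\to X_d$ be a log resolution of this ideal and put $L=-\sum\ord_D(\bbb)\,D$, which is nef over $X_d$. For $\theta>0$ put
\[
  M_d(\theta)=\sum_D\ord_D(s)\,(D\cdot L^{n-d}),
\]
where $D$ runs over the prime divisors over the origin with $\ord_D(\bbb)\geq\theta\ord_D(s)$. Only Rees divisors of the ideal contribute, so $M_d(\theta)$ does not depend on $W$. Since $X_n$ is a line and $X_1\to X$ is finite of degree $\rho_1$,
\begin{equation}\label{eq:ends}
  M_n(m)=1\qquad\text{and}\qquad\rho_1\,e(\bbb)\geq\theta\,M_1(\theta).
\end{equation}

\begin{lem}\label{l:lower}
Let $2\leq d\leq n$, and let $\epsilon,\theta,\theta'$ be rational numbers with
\[
  0<\epsilon<\rho_d\qquad\text{and}\qquad
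  m\,\frac{A_d-\epsilon}{A_d-\eta}\leq\theta<\theta'.
\]
Let $\nu$ be the product of the indices of the characteristic exponents in $(\rho_{d-1},\rho_d-\epsilon]$. Then
\[
  M_{d-1}(\theta)\geq\nu\,\frac{\theta'-\theta}{\epsilon}\,M_d(\theta').
\]
\end{lem}

\proof
We work on $X_{d-1}$, which has dimension $c+2$ with $c=n-d$. Put $\rho=\rho_d$. The automorphisms $s\mapsto\zeta s$ with $\zeta^{g(\rho_{d-1})}=1$ commute with the map $X_{d-1}\to X$. By generality, the polynomials $p_d(\zeta s)$ have exactly $\nu$ different truncations in degrees $\leq\rho-\epsilon$. Choose representatives $p^{(1)}=p_d,\ldots,p^{(\nu)}$.

For an ideal $\iii$ and a rational number $\sigma>0$, define on $W\to X_{d-1}$ the divisor
\[
  Z(\iii,\sigma)=\sum_D\min\{\ord_D\iii,\ \sigma\ord_Ds\}\,D.
\]
If $W$ resolves $\iii^b+(s^{b\sigma})$, where $b$ is a denominator of $\sigma$, then $-Z(\iii,\sigma)$ is nef over $X_{d-1}$. We choose $W$ in this way for all the divisors $Z$ occurring in
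\[
  F=-L-Z(\bbb,\theta),\qquad
  G=\sum_{i=1}^\nu\Big(Z(x_d-p^{(i)},\rho)-Z(x_d-p^{(i)},\rho-\epsilon)\Big).
\]
The divisor $F$ is effective, with coefficients $\max\{\ord_D\bbb-\theta\ord_Ds,\,0\}$. Its support lies over the origin and is therefore projective. We estimate $-F\cdot G\cdot L^c$ in two ways.

\smallskip
{\it From above.} For a given $D$, the inequality $\ord_D(x_d-p^{(i)})>(\rho-\epsilon)\ord_Ds>0$ holds for at most one $i$. Hence $0\leq G\leq\epsilon\operatorname{div}(s)$. If $D$ is not a component of $F$, then $-F\cdot D\cdot L^c\leq0$. If it is, then $-F\cdot D\cdot L^c\leq D\cdot L^{c+1}$, because $-Z(\bbb,\theta)$ is nef. Therefore
\[
  -F\cdot G\cdot L^c\leq\epsilon\,M_{d-1}(\theta).
\]

{\it From below.} By symmetry, the $\nu$ summands of $G$ contribute equally. The divisor $-b\,Z(x_d-p_d,\sigma)$ is the class of a fibre of the morphism
\[
  \varphi_\sigma=(x_d-p_d)^b/s^{b\sigma}:W\longrightarrow\PP^1.
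\]

Let $\sigma=\rho-\epsilon$, and suppose that a component $D$ of $F$ dominates $\PP^1$. Then $u=\ord_D/\ord_D(s)$ restricts on $K_{d-1}[s,x_d]$ to the monomial valuation with weights $(1,\sigma)$ in $(s,x_d-p_d)$. By (\ref{eq:volume}) and (\ref{eq:hurwitz}), its restriction to $K(x_1,\ldots,x_d)$ is divisorial, of log discrepancy $A_{d-1}+\sigma=A_d-\epsilon$. Lemma \ref{l:projection} gives $u(\bbb)\leq\theta$, which is false for a component of $F$. Thus $F\cdot Z(x_d-p_d,\rho-\epsilon)\cdot L^c=0$.

Now let $\sigma=\rho$ and $b=1$. The geometric generic fibre of the pencil $x_d=p_d+\tau s^\rho$ is $X_d$. So the geometric generic fibre $W'$ of $\varphi_\rho$ is a smooth model of $X_d$ on which $\bbb$ is invertible. The divisors $L$ and $F$ are defined by ideals, so they restrict to the divisors given by the same formulae on $W'$. Hence
\[
  -F\cdot Z(x_d-p_d,\rho)\cdot L^c=(F\cdot L^c)_{W'}\geq(\theta'-\theta)\,M_d(\theta').
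\]
Altogether $-F\cdot G\cdot L^c\geq\nu\,(\theta'-\theta)\,M_d(\theta')$.
\qed

\proof[Proof of Proposition \ref{p:main}]
Note that $\eta=\epsilon_{n+1}<\rho_1$, and that $\epsilon_d<\rho_d$ for $d\geq2$. Put
\[
  \theta_n=m,\qquad\theta_{d-1}=m\,\frac{A_d-\epsilon_d}{A_d-\eta}\quad(2\leq d\leq n).
\]
The sequence $A_d$ increases and $\epsilon_{d+1}\geq\eta$. Hence $\theta_d\geq m\,(A_d-\epsilon_{d+1})/(A_d-\eta)$ for $1\leq d\leq n$. As $\epsilon_{d+1}=\epsilon_d/T$ and $\epsilon_2\leq\rho_1/T$, we obtain
\[
  \frac{\theta_d-\theta_{d-1}}{\epsilon_d}\geq\frac{(1-1/T)\,m}{A_d-\eta}\quad(d\geq2),
  \qquad
  \frac{\theta_1}{\rho_1}\geq\frac{(1-1/T)\,m}{A_1-\eta}.
\]
Apply Lemma \ref{l:lower} to $(\epsilon_d,\theta_{d-1},\theta_d)$ for $d=n,\ldots,2$. Together with (\ref{eq:ends}) this gives
\[
  e(\bbb)\geq\delta'\prod_{d=1}^n\frac{(1-1/T)\,m}{A_d-\eta}.
\]
Comparison with Lemma \ref{l:upper} proves the proposition.
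\qed

\section{The result}
\label{s:last}

We can now combine the tower of \S\ref{s:puiseux} with the estimates of \S\ref{s:char}. The lower bound comes from symmetric determinantal ideals.

\begin{thm}\label{th:result}
Let $X$ be a smooth complex variety of dimension $n\geq2$ and $P\in X$ a closed point.
\begin{enumerate}
\item For any non-zero ideal $\aaa$ vanishing at $P$,
\[
  \lct(\aaa;P)=\min\,\{\lct_\Pp(\aaa)\mid
  \text{$\Pp$ admissible of level $<n-2+\log_2n!$}\},
\]
and every divisor computing $\lct(\aaa;P)$ has depth at most $n-1+\log_2n!$.
\item For any $\RR$-ideal $\aaa$, some divisor of depth less than $3n+\log_2(n+1)!$ computes $\mld(P;X,\aaa)$. If $(X,\aaa)$ is log-canonical, then every prime divisor $E$ whose center contains $P$ has depth less than $3n+\log_2\big(n!\,(1+a(E;\aaa))\big)$.
\item If $n=N(N+1)/2$, there is an isolated hypersurface singularity in $\CC^n$ whose log-canonical threshold is computed by a unique divisor, and this divisor has depth at least $N$.
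\end{enumerate}
\end{thm}

\proof
A divisor lying on $X$ has depth $0$ and is monomial at level $0$. For the other divisors we use the reduction of \S\ref{ss:small}. It replaces $n$ by the codimension of the center, which only improves the bounds.

\smallskip
(1) Let $E$ compute the threshold. By Corollary \ref{c:chi}(a), $\chi\leq\log_2n!$, and Theorem \ref{th:tower} gives the bound on the depth. In view of (\ref{eq:term}), it remains to find a system of the required level in which a monomial valuation computes the threshold. If $\lct(\aaa)\ord_0\aaa=n$, then $\ord_0$ computes the threshold, and any regular system of parameters of $R_0$ will do. Otherwise $\delta<n!$, so $\chi<\log_2n!$, and we take the system of Theorem \ref{th:tower}.

\smallskip
(2) Suppose that $(X,\aaa)$ is log-canonical at $P$. Then $E$ is $\eta$-small for $\eta=\lfloor a(E;\aaa)\rfloor+1$. Theorem \ref{th:tower} and Corollary \ref{c:chi}(b) give the second assertion. The first follows in this case, since $\mld(P;X,\aaa)\leq n$.

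If the pair is not log-canonical at $P$, add a high power of $\mmm_P$ to each factor of $\aaa$. The resulting $\RR$-ideal $\aaa'$ is still not log-canonical. Its threshold $\xi<1$ is computed by a divisor $E$ centered at $P$, and $a(E;\aaa)\leq a(E;\aaa')<0$. The second assertion, applied to $(\aaa')^\xi$, bounds the depth of $E$.

\smallskip
(3) Let $\CC^n$ be the space of symmetric $N\times N$ matrices $x$. Let $I_j$ be the ideal of $j\times j$ minors and $\Delta_j$ the $j$th leading principal minor. Put
\[
  \beta_j=(2n+1)^{j-1},\qquad\sigma_j=\beta_1+\cdots+\beta_j,\qquad
  \aaa=\sum_{j=1}^NI_j^{M/\sigma_j},
\]
where $M>\sum\sigma_j$ is a common multiple of the $\sigma_j$. Let $\ell_1,\ldots,\ell_N$ be the columns of a square matrix of indeterminates, and let $S$ be an algebraic closure of the field generated by its entries. Let $v$ be the valuation induced by $\ord_s$ under the substitution
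\[
  x=\sum_js^{\beta_j}\,\ell_j\,{}^t\!\ell_j.
\]
It is invariant under congruence of matrices, and $v(I_j)=v(\Delta_j)=\sigma_j$ by the Cauchy--Binet formula.

\smallskip
{\it Claim 1. Only the multiples of $v$ compute $\lct(\aaa)$.}

Write $x={}^tU\operatorname{diag}(\Delta_j/\Delta_{j-1})\,U$, with $U$ upper unitriangular and $\Delta_0=1$. The entries of the $j$th row of $U$ are $j\times j$ minors divided by $\Delta_j$. The functions $\Delta_j$ and $U_{ji}$, $j<i$, are birational coordinates, and
\[
  dx=\pm\prod_j(\Delta_j/\Delta_{j-1})^{N-j+1}\,
  \bigwedge\frac{d\Delta_j}{\Delta_j}\wedge dU
  =\pm\,d\Delta\wedge dU.
\]

Let $u$ be a divisorial valuation centered at the origin. The matrix $x$ is congruent to a diagonal matrix over the valuation ring of $u$. So after a general congruence over $\CC$ we have $u(\Delta_j)=u(I_j)$ for all $j$. Then $u$ is non-negative on the new coordinates, and
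\[
  A(u)\geq\sum_ju(\Delta_j)\geq\frac{u(\aaa)}{M}\sum_j\sigma_j.
\]
Equality holds throughout if and only if $u$ is monomial in the $\Delta_j$, with weights proportional to the $\sigma_j$. The valuation $v$ is of this kind. Indeed, the leading coefficients of the $\Delta_j$ and the $U_{ji}$ are algebraically independent, as one sees by specializing $(\ell_1,\ldots,\ell_N)$ to a lower triangular matrix. This proves the claim.

Since $\lct(\aaa)<1$, Bertini's theorem on a log resolution of $\aaa$ shows that a general element of $\aaa$ has an isolated singularity whose threshold is computed only by $v$.

\smallskip
Suppose that $v$ is obtained by a tower $R_0\subset\cdots\subset R_l$ with $l<N$. The tower embeds in $S[[s]]$. Let $J_i\in R_i$ be the Jacobian of $R_0\to R_i$.

\smallskip
{\it Claim 2. $2\,v(J_i)<\beta_{i+1}$ for $0\leq i\leq l$.}

This is clear for $i=0$. Assume it for some $i<l$, and put $\beta=\beta_{i+1}$ and $\ell=\ell_{i+1}$. The partial derivatives $\partial$ with respect to the entries of $\ell$ act on $S[[s]]$ coefficientwise, and $\partial x$ is divisible by $s^\beta$. For every $h\in R_i$ we can write
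\[
  J_i\,dh=\sum_{a\leq b}h_{ab}\,dx_{ab},\qquad h_{ab}\in R_i.
\]
Hence $\ord_s\partial h\geq\beta-v(J_i)>v(J_i)$. So the coefficients of $h$ in degrees $\leq v(J_i)$ lie in the field $S_0$ of constants of these derivations.

Now let $h$ belong to a regular system of parameters of $R_i$. Then $dh$ is part of a basis of $\Omega^1_{R_i}$, so $\mu=\min v(h_{ab})\leq v(J_i)$. The Euler derivation $\vartheta$ in the entries of $\ell$ gives
\[
  J_i\,\vartheta h=2s^\beta\sum_{a\leq b}h_{ab}\,(\ell\,{}^t\!\ell)_{ab}.
\]
The coefficients of $s^\mu$ in the $h_{ab}$ lie in $S_0$, and the quadratic monomials in the entries of $\ell$ are linearly independent over $S_0$. So the right hand side has order exactly $\beta+\mu$. It follows that $v(h)\leq\ord_s\vartheta h\leq\beta$.

Suppose that the next blow-up has parameters $z_j$, weights $w_j$ and exceptional divisor $D$. Its Jacobian has value $(\sum w_j-1)\,v(D)\leq\sum v(z_j)\leq n\beta$. Therefore $2\,v(J_{i+1})<(2n+1)\beta=\beta_{i+2}$, which proves the claim.

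\smallskip
We obtain $A(v)=1+v(J_l)<1+\beta_N/2$. This contradicts $A(v)=\sum\sigma_j\geq1+\beta_N$.
\qed

\medskip

By Theorem \ref{th:tower}, Ishii's bound $n-1$ holds for every divisor without characteristic exponents, for instance whenever $v(\mmm)=1$. In general, the optimal bound on the depth in (1) and (2) lies between the orders $\sqrt n$ and $n\log n$, and it is not determined here.

\end{document}
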